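\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The second term in the number of connected components]{The second term in the asymptotic bound on the number of connected components of realizable sign conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Basu, Pollack and Roy showed that the sign conditions of $s$ real polynomials of degree at most $d$ in $k$ variables have at most $\frac{(2d)^k}{k!}s^k+O(s^{k-1})$ connected components in all. For all but nine pairs $(d,k)$ we improve this to
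\[
(2d)^k\binom sk+2^{k-1}\Bigl(1+\frac{(k-1)(d-1)d^{k-1}}2\Bigr)\binom s{k-1}+O(s^{k-1-\eta}),
\]
with $\eta>0$ and with no genericity assumption. The second term is exact when $k\le4$, and in every dimension when $d=2^a3^b$. In the plane we find the exact maximum for all $s$ and all degrees. We also show that, for prescribed degrees, generic families need not be the worst case.
\end{abstract}

\maketitle

\section{Introduction}

The signs of $s$ real polynomials of degree at most $d$ divide $\R^k$ into finitely many connected pieces, which we call cells. For fixed $d$ and $k$, Basu, Pollack and Roy \cite{BPR} found the leading term of the largest possible number of cells as $s\to\infty$. It comes from the points where $k$ of the polynomials vanish, and so it is governed by B\'ezout's theorem. Their estimate for the coefficient of $s^{k-1}$ involves a factor $d^{O(k^2)}$.

In this paper we show that the next term is governed by Harnack's theorem for the curves where $k-1$ of the polynomials vanish. For a generic family the corresponding upper bound is easy. The difficulty lies in degenerate families, which can have more cells than every generic family of the same degrees (Remark \ref{rem:generic}). We therefore count the cells of the given family without perturbing it.

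\section{Preliminaries}

Let $\cP=(P_1,\dots,P_s)$ be polynomials of degree at most $d$ in $k$ variables over a real closed field. A \emph{cell} is a semi-algebraically connected component of a set $\{x\mid \operatorname{sign}P_j(x)=\sigma_j\text{ for all }j\}$, where $\sigma\in\{0,1,-1\}^s$. Let $b_0(\cP)$ be the number of cells, and $b_0(s,d,k)$ its maximum over all $\cP$. By the Tarski--Seidenberg principle this maximum does not depend on the field, so we work over $\R$. We may assume that no $P_j$ is zero.

Write $[s]=\{1,\dots,s\}$. For $I\subset[s]$ let $V_I\subset\PP^k_\C$ be the scheme defined by the degree $d$ homogenizations of the $P_j$, $j\in I$. Put
\[
Z_I=V_I\cap\R^k,\qquad U_I=Z_I\setminus\bigcup_{l\notin I}Z_l .
\]
The cells are the connected components of the sets $U_I$. The letters $J$ and $K$ always denote subsets of $[s]$ with $k-1$ and $k$ elements respectively. When a set $I$ is under discussion, $n=k-\#I$. Implied constants depend only on $d$ and $k$. Finally, put
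\[
\nu=(k-1)(d-1),\qquad h=h(d,k)=1+\tfrac12\nu d^{k-1}.
\]
A complete intersection curve of $k-1$ hypersurfaces of degree $d$ has arithmetic genus $g=h-d^{k-1}$.

\section{Known Bounds}

\subsection{Sign conditions}
It is classical that $b_0(s,1,k)=\sum_{i\le k}2^i\binom si$ and $b_0(s,d,1)=2ds+1$. Warren \cite{Warren} bounded the number of open cells, and Pollack and Roy \cite{PR} the number of all cells, by $O(sd/k)^k$ for $s\ge k$. The main theorem of \cite{BPR} is
\begin{equation}\label{eq:BPR}
b_0(s,d,k)=\frac{(2d)^k}{k!}s^k+O(s^{k-1}).
\end{equation}
The later bounds of Barone and Basu \cite{BB} and of Basu and Parida \cite{BP} concern sign conditions on a variety, and do not improve \eqref{eq:BPR} in $\R^k$. The bounds by critical points in \cite{BSW,RW} concern the open cells only.

The lower bound displayed in \cite{BPR} is the number of cells of $sd$ generic hyperplanes. Some of these merge when the hyperplanes are grouped into $s$ products. This does not affect \eqref{eq:BPR}, but it does change the term studied here.

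\subsection{Curves}
A smooth irreducible real projective curve of genus $g$ has at most $g+1$ real components (Harnack \cite{Harnack}, Klein). We call all these components \emph{ovals}, and the curve an \emph{M-curve} if there are $g+1$ of them. Harnack constructed plane M-curves of every degree. Degtyarev, Itenberg and Kharlamov \cite{DIK} adapted his method to intersections of quadrics. Maximal complete intersections of every multidegree have been announced by Itenberg and Viro (see the discussion in \cite{DIK}). We do not use this announcement, and we also need a particular position with respect to a hyperplane.

\section{Brief Summary of Our Method}

As in \cite{BPR}, we represent each cell by its fundamental chain modulo $2$. We take its boundary along one hypersurface after another until we reach a cycle. This is modelled on deletion, restriction and broken circuits for hyperplane arrangements \cite{OT}. The two leading terms then count points of the sets $Z_K$ and cycles on the curves $Z_J$.

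A reducible curve can carry more than $h$ independent cycles, with up to one extra for each additional irreducible component. Such a curve has many singular points, and we show that they pay for the excess. The critical case is that of ordinary nodes. In a nearly extremal family, the nodes of almost all curves $Z_J$ are already caused by one or two of the $k-1$ polynomials. Each node is therefore a singular point of at least a quarter of the sets $Z_I$, $I\subset J$, where it joins sheets into a single cell.

\section{Main Results}

Call $(d,k)$ \emph{exceptional} if $d\ge2$, $k\ge3$ and $\nu<8$. There are nine such pairs: $(2,3),\dots,(2,8)$, $(3,3)$, $(3,4)$ and $(4,3)$.

\begin{theorem}\label{thm:upper}
If $(d,k)$ is not exceptional, there is $\eta=\eta(d,k)>0$ such that
\[
b_0(s,d,k)\le(2d)^k\binom sk+2^{k-1}h\binom s{k-1}+O(s^{k-1-\eta}).
\]
For exceptional pairs the same holds with $h+(1-\nu/8)d^{k-1}$ in place of $h$.
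\end{theorem}

\begin{theorem}\label{thm:lower}
If $k\le4$, or if $d=2^a3^b$ with $a,b\ge0$, then
\[
b_0(s,d,k)\ge(2d)^k\binom sk+2^{k-1}h\binom s{k-1}-O(s^{k-2}).
\]
For all $d$ and $k$ the same holds with $(1-2/d)h$ in place of $h$.
\end{theorem}

When the first statements of both theorems apply, we obtain
\[
b_0(s,d,k)=\frac{(2d)^k}{k!}s^k-\frac{2^{k-2}\bigl((k-1)(d+1)d^{k-1}-2\bigr)}{(k-1)!}\,s^{k-1}+O(s^{k-1-\eta}).
\]
In the plane there is no error term.

\begin{theorem}\label{thm:plane}
Let $d_1,\dots,d_s\ge1$. The maximum number of cells of polynomials in two variables with $\deg P_j\le d_j$ is
\[
1+\sum_j(d_j^2-d_j+2)+4\sum_{i<j}d_id_j .
\]
In particular, $b_0(s,d,2)=2d^2s^2-(d-1)(d+2)s+1$.
\end{theorem}

\begin{remark}\label{rem:generic}
Whether generic families are the worst case is left open in \cite{BPR}. For individually prescribed degrees the answer is no. By \eqref{eq:generic} below, a generic family of degrees $1,1,2$ in $\R^3$ has at most
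\[
1+2(1+1+2)+4(1+2+2)+8\cdot2=45
\]
cells. The family $z$, $z-x-y+1$, $z-xy$ has $47$. Indeed, its zero sets are the graphs of $0$, $x+y-1$ and $xy$. They contain $2$ cells of dimension zero, $3+3+3$ of dimension one and $7+7+9$ of dimension two. There are $13$ open cells: the top one, the bottom one, and one over each component of the sets where a given function is strictly the smallest ($1+1+2$) or strictly the largest ($2+2+3$).
\end{remark}

\begin{remark}\label{rem:open}
We do not determine the second term for the nine exceptional pairs, nor when $k\ge5$ and $d$ has a prime factor greater than $3$. In the latter case what remains is a question about a single curve. For $\nu\ge8$ our proofs show that the second term in Theorem \ref{thm:upper} is exact if and only if some smooth real complete intersection of $k-1$ hypersurfaces of degree $d$ has $h$ components in $\R^k$.
\end{remark}

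Section \ref{sec:back} collects the standard facts that we use, and Section \ref{sec:proofs} contains the proofs.

\section{Mathematical Background}\label{sec:back}

\subsection{Semi-algebraic chains}
We refer to \cite[Chapter 11]{BCR} and \cite[Appendix]{MP}. An \emph{$m$-chain} is a semi-algebraic subset of $\R^k$ of dimension at most $m$, taken modulo sets of smaller dimension. Chains form a $\mathbb Z_2$-vector space under symmetric difference. A set \emph{carries} a chain if it contains a representative of it. In a compatible triangulation, the boundary $\partial\gamma$ consists of the $(m-1)$-simplices that are faces of an odd number of $m$-simplices of $\gamma$. The operator $\partial$ is linear and local, $\partial\partial=0$, and a closed set carrying $\gamma$ carries $\partial\gamma$.

A cell of $U_I$ is open in $Z_I$, and links in real algebraic sets have even Euler characteristic (Sullivan). Hence the $m$-dimensional cells of $U_I$ are $m$-chains whose boundaries are carried by $\bigcup_{l\notin I}Z_l$. This is also proved in \cite{BPR}. These chains are disjoint, and so linearly independent.

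If $W\subset\PP^k_\C$ has pure dimension $m$ and degree $O(1)$, the $m$-cycles carried by $W\cap\R^k$ form a space of dimension $O(1)$. We also use the uniformity of semi-algebraic operations. Sets of bounded complexity split into boundedly many connected Nash manifolds, and their Zariski closures have bounded degree.

\subsection{Complete intersection curves}
Let $C\subset\PP^k_\C$ be a reduced curve that is a complete intersection of $k-1$ real forms of degree $d$. Then $H^0(\OO_C)=\C$ and $\omega_C=\OO_C(\nu-2)$. Let $v$ be the number of irreducible components $\Gamma$, and $g_\Gamma$ their geometric genera. At a singular point $p$ let $r_p$ be the number of branches and $\delta_p=\dim\widetilde\OO_p/\OO_p$, so that $\delta_p\ge\max(1,r_p-1)$. If $\delta_p=1$, then $p$ is an ordinary node or cusp. Put $\Delta=\sum_p\delta_p$. The conductor has colength $2\Delta$ on the normalization, and $\sum g_\Gamma=g+v-1-\Delta$ (see \cite[Chapter IV]{Serre}).

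Let $Z=C\cap\R^k$, and let $\widetilde Z$ be the one-dimensional manifold of real points of the normalization lying over $Z$. A component $\Gamma$ contributes at most $g_\Gamma+1$ circles with at most $\deg\Gamma$ points removed. Thus
\begin{equation}\label{eq:harnack}
b_0(\widetilde Z)\le\sum_\Gamma(g_\Gamma+\deg\Gamma)=h+v-1-\Delta .
\end{equation}
Let $e_p\le r_p$ be the number of points of $\widetilde Z$ over $p\in Z$. A $1$-cycle on $Z$ lifts to a chain on $\widetilde Z$ whose boundary has an even number of points over each $p$. So any space $E$ of $1$-cycles on $Z$ satisfies
\begin{equation}\label{eq:cycles}
\dim E\le b_0(\widetilde Z)+\sum_{p:\,e_p\ge1}(e_p-1).
\end{equation}
We may omit from this sum any point $p$ at which every cycle of $E$ contains all or none of the half-branches, since then the lifts have no boundary over $p$.

\subsection{The Mayer--Vietoris spectral sequence}
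Call $\cP$ \emph{transversal} if the differentials $dP_j$, $j\in I$, are independent on $Z_I$ for every $I$. With $\mathbb Z_2$ coefficients there is a spectral sequence
\begin{equation}\label{eq:MV}
E_1^{a,q}=\bigoplus_{H\supset I,\ \#H=\#I+a}H^q_c(Z_H)\ \Longrightarrow\ H_c^{a+q}(U_I).
\end{equation}
For a transversal family, $\dim H^n_c(U_I)=b_0(U_I)$. The terms of total degree $n$ have dimension $\sum_{H\supset I}b_0(Z_H)$, and those of higher degree vanish. Hence, as in \cite{Warren} for the open cells,
\begin{equation}\label{eq:generic}
b_0(\cP)\le\sum_H2^{\#H}b_0(Z_H).
\end{equation}

\section{Proofs of the Main Results}\label{sec:proofs}

The cases $d=1$ and $k=1$ of Theorems \ref{thm:upper} and \ref{thm:lower} are classical, so in proving them we assume $d,k\ge2$.

\subsection{Counting cells by iterated boundaries}
Let $L\subset[s]$, and let $W\subset\PP^k_\C$ be an algebraic set of pure dimension $m$ with no component contained in any $V_l$, $l\in L$. Let $E$ be a space of $m$-chains carried by $W$, with boundaries carried by $\bigcup_{l\in L}Z_l$. Write $Z_{<j}=\bigcup_{l\in L,\,l<j}Z_l$.

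Let $H=\{j_1>\dots>j_r\}\subset L$, with $r\le m$. Define $W_H$ by intersecting $W$ with $V_{j_1},\dots,V_{j_r}$ in turn, discarding after step $i$ the components contained in some $V_l$ with $l\in L$, $l<j_i$. By B\'ezout's theorem, $W_H$ is empty or of pure dimension $m-r$, and $\deg W_H\le d^r\deg W$. Let $E_H$ be the space of \emph{cycles} $\gamma_r$ for which there are chains $\gamma_0\in E,\gamma_1,\dots,\gamma_{r-1}$ such that, for $1\le i\le r$,
\begin{equation}\label{eq:iterate}
\partial\gamma_{i-1}\text{ is carried by }Z_{j_i}\cup Z_{<j_i},\qquad
\gamma_i=\partial\gamma_{i-1}\setminus Z_{<j_i}.
\end{equation}

\begin{lemma}\label{lem:iterate}
The cycles in $E_H$ are carried by $W_H$, and $\dim E=\sum_H\dim E_H$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Filter $E$ by the subspaces of chains whose boundary is carried by $Z_j\cup Z_{<j}$, starting from the space $E_\emptyset$ of cycles. On the term indexed by $j$, the map $\gamma\mapsto\partial\gamma\setminus Z_{<j}$ has the preceding term as its kernel. Its values are carried by $W_{\{j\}}$. They agree with cycles outside the closed set $Z_{<j}$, which therefore carries their boundaries. Apply the induction hypothesis to the image, with $W_{\{j\}}$ and $\{l\in L\mid l<j\}$.
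\end{proof}

If $\deg W=O(1)$, then $\dim E_H=O(1)$ for all $H$. Moreover
\begin{equation}\label{eq:points}
\dim E_H\le\#(W_H\cap\R^k)\le d^m\deg W\qquad\text{if }\#H=m .
\end{equation}

Call $I$ \emph{clean} if $\#I\le k$, $V_I$ has pure dimension $n$, and no component of $V_I$ lies in any $V_l$, $l\notin I$. For $i\le k$ let $\beta_i$ be the number of $i$-element sets that are not clean.

For any $I$ let $X_{I,m}$ be the Zariski closure in $\PP^k_\C$ of the set of points where $U_I$ has local dimension $m$. It is empty or of pure dimension $m$, and none of its components lies in a $V_l$ with $l\notin I$. Its components are among those of the analogous set for $Z_I$, which is defined by one equation of degree at most $2d$. So $\deg X_{I,m}=O(1)$.

We apply Lemma \ref{lem:iterate} to the span $E^{I,m}$ of the $m$-dimensional cells of $U_I$, with $L=[s]\setminus I$. We take $W=V_I$ if $I$ is clean and $m=n$, and $W=X_{I,m}$ otherwise. For clean $I$ and for $K,J\supset I$ put
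\[
a(I,K)=\dim E^{I,n}_{K\setminus I},\qquad
c(I,J)=\dim E^{I,n}_{J\setminus I}+\dim E^{I,n-1}_{J\setminus I}.
\]
For other $I$ put $a(I,K)=d^k$ and $c(I,J)=0$. In all cases $a(I,K)\le d^k$ and $c(I,J)=O(1)$.

\begin{proposition}\label{prop:count}
\[
b_0(\cP)\le\sum_K\sum_{I\subset K}a(I,K)+\sum_J\sum_{I\subset J}c(I,J)
+O\Bigl(s^{k-2}+\sum_{i<k}\beta_is^{k-1-i}\Bigr).
\]
\end{proposition}

\begin{proof}
For clean $I$, every term $\dim E^{I,m}_H$ not counted by $a$ or $c$ has $\#(I\cup H)\le k-2$. These terms contribute $O(s^{k-2})$.

For the other sets we use the flag argument of \cite{JS,BPR}. Let $\mathcal W(I)$ be the set of irreducible components of $V_I$ not contained in any $V_l$, $l\notin I$. These cover $U_I$, and each of them determines $I$. Let $Y\in\mathcal W(I)$ have dimension $m$. Intersect successively with the $V_j$, $j\in I$, in increasing order, each time choosing a component containing $Y$. The dimension drops at a set $I_0$ of $k-m$ indices, and at the other steps nothing changes. By B\'ezout's theorem, the varieties $Y$ giving the same $I_0$ have total degree at most $d^{k-m}$. If $I_0$ is clean, then $Y$ is a component of $V_{I_0}$, so $I=I_0$. Hence the $m$-dimensional members of the $\mathcal W(I)$, for $I$ not clean, have total degree at most $d^{k-m}\beta_{k-m}$.

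Unless $\mathcal W(I)$ has a member of dimension greater than $m$, every component of $X_{I,m}$ belongs to $\mathcal W(I)$. Therefore
\[
\sum_{I\text{ not clean}}\deg X_{I,m}\le d^{k-m}\beta_{k-m}+O\Bigl(\sum_{i<k-m}\beta_i\Bigr).
\]
By Lemma \ref{lem:iterate} and \eqref{eq:points}, $\dim E^{I,m}\le\deg X_{I,m}\cdot\bigl(d^m\binom sm+O(s^{m-1})\bigr)$, with no error term if $m=0$. Summing, the sets that are not clean contribute at most $d^k\sum_{i\le k}\beta_i\binom{s-i}{k-i}$ cells, up to the stated error. This is their contribution to $\sum a(I,K)$.
\end{proof}

\subsection{Nearly extremal families}
Until the end of the proof of Theorem \ref{thm:upper} we assume, as we may, that
\begin{equation}\label{eq:extremal}
b_0(\cP)\ge(2d)^k\binom sk .
\end{equation}
Call $K$ \emph{regular} if $V_K$ consists of $d^k$ distinct points of $\R^k$, none lying on any $V_l$, $l\notin K$.

\begin{lemma}\label{lem:regular}
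For each $i\le k$, all but $O(s^{i-1})$ sets $I$ of size $i$ are contained in a regular set. Such sets $I$ are clean, and $V_I$ is reduced.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:count} and \eqref{eq:extremal}, $a(\emptyset,K)=d^k$ for all but $O(s^{k-1})$ sets $K$. This holds for every ordering of the polynomials. If $a(\emptyset,K)=d^k$, then by \eqref{eq:points} nothing was discarded in forming $W_K$. So $V_K$ consists of $d^k$ points of $\R^k$, none lying on a $V_l$ with $l<\min K$. An irregular $K$ therefore has $a(\emptyset,K)<d^k$ for at least a fraction $1/(k+1)$ of the orderings. Averaging proves the first assertion for $i=k$, and double counting gives it for $i<k$.

Let $I\subset K$ with $K$ regular. Every component of $V_I$ contains a point of $V_K$. At that point the $k$ hypersurfaces are transversal, by B\'ezout's theorem, and no other hypersurface passes through it. So $I$ is clean, and $V_I$ is a generically reduced complete intersection, hence reduced.
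\end{proof}

In particular, the error term in Proposition \ref{prop:count} is $O(s^{k-2})$.

For $\#I\le k-1$ let $\Sigma_I\subset Z_I$ be the set where the $dP_j$, $j\in I$, are dependent. Let $A_I\subset\Sigma_I$ be the set where $Z_I$ has local dimension less than $n$; it is open in $Z_I$. The set
\[
B_I=(\overline{A_I}\setminus A_I)\cup\{p\in\Sigma_I\mid\dim_p\Sigma_I\le n-2\}
\]
has bounded complexity and dimension at most $n-2$. A \emph{circuit} is a minimal linearly dependent subfamily of a family of vectors. Call $J$ \emph{typical} if
\begin{enumerate}
\item[(T1)] $J$ is contained in a regular set;
\item[(T2)] $Z_J\cap B_I=\emptyset$ for all $I\subset J$;
\item[(T3)] at every $p\in V_J\cap\C^k$, each circuit of $(dP_j(p))_{j\in J}$ has at most two members.
\end{enumerate}

\begin{lemma}\label{lem:typical}
There is $\eta\in(0,1]$, depending only on $d$ and $k$, such that all but $O(s^{k-1-\eta})$ sets $J$ are typical.
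\end{lemma}

\begin{proof}
Condition (T1) is covered by Lemma \ref{lem:regular}. Consider the ordered $(k-1)$-tuples of distinct indices that fail in one specified way: either they violate (T3), or they violate (T2) with $I$ occupying specified positions. Call them bad, and let $\theta$ be their density in $[s]^{k-1}$.

We use Erd\H os's box argument \cite{Erdos}. Consider arrays of indices with $k-1$ rows of length $N$, such that every choice of one entry from each row is bad. Applying H\"older's inequality once for each row shows that there are at least $\theta^{N^{k-1}}s^{(k-1)N}$ of them. By Lemma \ref{lem:regular}, only $O_N(s^{(k-1)N-1})$ arrays have a repeated entry or contain an irregular set. So either $\theta=O_N(s^{-1/N^{k-1}})$, or there is such an array in which
\begin{equation}\label{eq:free}
\text{no $k+1$ of the polynomials have a common zero in $\PP^k_\C$.}
\end{equation}
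We exclude the second alternative for some $N=N(d,k)$.

\emph{Failure of} (T2). Choose entries in the rows that specify $I$. Split $B_I$ into $O(1)$ connected Nash manifolds and pick a point on each. If $N$ is large, then by \eqref{eq:free} any remaining row has a polynomial vanishing at none of these points. Its zero set meets $B_I$ in a set of smaller dimension and bounded complexity. After repeating this for all $n-1$ remaining rows we reach the empty set. The chosen tuple is then not bad, a contradiction.

\emph{Failure of} (T3). Let $\mathcal Y$ be the constructible set of pairs $(Q,p)$, where $Q=(Q_1,\dots,Q_{k-1})$ are complex polynomials of degree at most $d$, and $p\in\C^k$ is a common zero at which the differentials have a circuit of size at least three. Suppose that arrays of polynomials as above exist for every $N$. The conditions on them are first order, and $\C$ is $\aleph_1$-saturated \cite[Chapter 4]{Marker}. So there is such an array with infinite rows. By \eqref{eq:free} each row has infinitely many distinct members. Passing to infinite subsets, we may assume that the Zariski closure $\mathcal F_i$ of row $i$ is irreducible. The product of the rows is dense in $\mathcal F=\prod\mathcal F_i$. Hence some smooth irreducible locally closed $Y\subset\mathcal Y$ projects dominantly to $\mathcal F$.

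Let $B\subset\PP^k_\C$ be the closure of the other projection of $Y$. If $\dim B\le k-2$, then \eqref{eq:free} lets us choose, row by row, a tuple with no common zero on $B$. This is a Zariski open condition on $\mathcal F$, which contradicts dominance. So $\dim B\ge k-1$.

At a general point $(Q,p)$ of $Y$, the tangent space therefore maps onto $\prod T_{Q_i}\mathcal F_i$, and onto a subspace $\tau\subset\C^k$ of dimension at least $k-1$. Every tangent vector $(\dot Q,\dot p)$ satisfies
\begin{equation}\label{eq:tangent}
\dot Q_i(p)+dQ_i(p)\,\dot p=0\qquad(1\le i\le k-1).
\end{equation}
Let $\sum_{i\in T}\lambda_i\,dQ_i(p)=0$ be the relation of a circuit with $\#T\ge3$; all $\lambda_i$ are nonzero. Then $\sum_{i\in T}\lambda_i\dot Q_i(p)=0$. The $\dot Q_i$ vary independently, so $\dot Q_i(p)=0$ for each $i\in T$. By \eqref{eq:tangent}, the $dQ_i(p)$, $i\in T$, all vanish on $\tau$. Any two of them are therefore dependent, contradicting the minimality of $T$.
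\end{proof}

\subsection{The contribution of a typical curve}
Let $J$ be typical, and let $p\in Z_J$ be an ordinary node of $V_J$. The differentials at $p$ have rank $k-2$, so they have a unique circuit $T(p)\subset J$. For $I\subset J$, we have $p\in\Sigma_I$ if and only if $I\supset T(p)$. By (T3) this holds for one half or one quarter of the subsets $I$.

Suppose that $p$ is a \emph{crossing}, meaning that both branches are real, and that $T(p)\subset I\subset J$. Choose $t\in T(p)$. The Morse lemma with parameters gives real analytic coordinates $x$, $y$ and $u_j=P_j$ $(j\in J\setminus\{t\})$ on a small box around $p$, in which $P_t=xy+\varphi(u)$. In this box $\Sigma_I$ lies in the $(n-1)$-dimensional subspace where $x$, $y$ and the $u_j$, $j\in I\setminus\{t\}$, vanish. Also $\varphi=0$ on $\Sigma_I$. By (T2), $\dim_p\Sigma_I\ge n-1$, so $\varphi$ vanishes on this whole subspace. Thus, locally,
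\begin{equation}\label{eq:product}
Z_I=\{xy=0\}\times\R^{J\setminus I},\qquad\Sigma_I=\{0\}\times\R^{J\setminus I},
\end{equation}
where the $P_j$, $j\in J\setminus I$, are the coordinates on the second factor.

Write $J\setminus I=\{j_1>\dots>j_{n-1}\}$ and $j_0=\infty$. Inside the box put
\[
M_i=Z_I\cap Z_{j_1}\cap\dots\cap Z_{j_i},\qquad S_i=\Sigma_I\cap M_i\qquad(0\le i\le n-1).
\]
So $M_i$ consists of four half-sheets meeting along $S_i$. Say that $p$ is \emph{blocked} for $(I,J)$ if, for some $i$ and some $l\notin J$ with $l<j_i$, the polynomial $P_l$ vanishes identically on $S_i$. Let $w(I,J)$ be the number of crossings $p$ with $T(p)\subset I$ that are blocked for $(I,J)$.

\begin{lemma}\label{lem:allornone}
If $p$ is not blocked for $(I,J)$, every cycle in $E^{I,n}_{J\setminus I}$ contains all or none of the four half-branches at $p$.
\end{lemma}

\begin{proof}
Let $\gamma_0,\dots,\gamma_{n-1}$ be as in \eqref{eq:iterate}. Let $S_i^\circ$ be the set of points of $S_i$ lying on no $Z_l$ with $l\notin I$, $l<j_i$. Since $p$ is not blocked, it is dense in $S_i$. We show by induction that near each $q\in S_i^\circ$ the chain $\gamma_i$ is $0$ or $M_i$. The case $i=n-1$ is the lemma.

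For $i=0$, a neighbourhood of $q$ in $Z_I$ lies in a single cell, and the claim follows. Let $i>0$. Near $q$ we have $\partial\gamma_{i-1}=\gamma_i$, and this chain is carried by $Z_{j_i}$. The sign of $P_{j_i}$ divides the four half-sheets of $M_{i-1}$ into eight connected manifolds, and near $q$ the chain $\gamma_{i-1}$ is a sum of some of them. Apply the induction hypothesis at nearby points of $S_{i-1}^\circ$ on either side of $S_i$. It shows that the four pieces on one side occur all together or not at all. Hence $\partial\gamma_{i-1}$ is $0$ or $M_i$ near $q$.
\end{proof}

Blocked crossings are paid for by the leading term.

\begin{lemma}\label{lem:blocked}
$\displaystyle\sum_{J\text{ typical}}\ \sum_{I\subset J}w(I,J)\le\sum_K\sum_{I\subset K}\bigl(d^k-a(I,K)\bigr)$.
\end{lemma}

\begin{proof}
For each blocked triple $(I,J,p)$ choose $l$ and $i$ as in the definition, and put $K=J\cup\{l\}$. Since $J$ is clean, $V_K$ is finite, and $p$ is a multiple point of it. As $I$ is clean, \eqref{eq:points} gives $a(I,K)\le\#V_K$. So $V_K$ has at most $d^k-a(I,K)$ multiple points.

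It remains to see that $(I,K,p)$ determines $l$. By \eqref{eq:product}, the $n$ differentials $dP_j$, $j\in K\setminus I$, restricted to $T_p\Sigma_I$, have rank $n-1$. So they have a unique circuit. Since $P_l$ vanishes on $S_i$, this circuit consists of $l$ and some of $j_1,\dots,j_i$. Hence $l$ is its smallest element.
\end{proof}

We need two inequalities for a reduced complete intersection curve $C$, in the notation of Section \ref{sec:back}.

\begin{lemma}\label{lem:curve}
\begin{enumerate}
\item If $\delta_p\ge2$, then $r_p-1\le\frac34\delta_p$.
\item If $v\ge2$ and $\nu\ge2$, then $2\Delta\ge\nu v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Drop the index $p$, and let $f+1\ge2$ be the embedding dimension. The quotient of $\widetilde\OO$ by the square of its radical has dimension $2r$, and the image of $\OO$ in it has dimension at most $f+2$. So $\delta\ge2(r-1)-f$. The germ is defined by $f$ equations of order at least two, so its multiplicity $\dim\widetilde\OO/\mathfrak m\widetilde\OO$ is at least $2^f$. So $\delta\ge2^f-1$.

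Suppose that $\delta<\frac43(r-1)$. Then $r-1<\frac32f$ and $2^f-1\le\delta<2f$, whence $f\le2$. If $f=1$, then $\delta<2$. If $f=2$, then $r-1\le2$ and $3\le\delta<\frac83$. Both are impossible.

(2) This is a standard Cayley--Bacharach argument. Let $\Gamma$ be a component, $\Gamma'$ the union of the others, and $D$ the scheme $\Gamma\cap\Gamma'$. Consider
\[
0\to\omega_C\to\omega_C|_\Gamma\oplus\omega_C|_{\Gamma'}\to\omega_C|_D\to0 .
\]
The space $H^1(\omega_C|_\Gamma)$ is dual to $\operatorname{Hom}(\OO_\Gamma,\OO_C)$, which is zero because $H^0(\OO_C)=\C$. The same holds for $\Gamma'$. Since $H^1(\omega_C)\ne0$, the scheme $D$ fails to impose independent conditions on forms of degree $\nu-2$. Its length is therefore at least $\nu$.

The part of the conductor supported on the normalization of $\Gamma$ consists of functions on $C$ that vanish on $\Gamma'$. So its colength is at least the length of $D$. Now sum over $\Gamma$.
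\end{proof}

\begin{proposition}\label{prop:curve}
If $J$ is typical, and $v$ and $\Delta$ are the invariants of $C=V_J$, then
\[
2^{1-k}\sum_{I\subset J}\bigl(c(I,J)-w(I,J)\bigr)\le b_0(\widetilde Z)+\tfrac34\Delta\le h+v-1-\tfrac14\Delta .
\]
\end{proposition}

\begin{proof}
The $(n-1)$-dimensional cells of $U_I$ lie in $A_I$. So the $0$-cycles in $E^{I,n-1}_{J\setminus I}$ are carried by $Z_J\cap\overline{A_I}$, which equals $Z_J\cap A_I$ by (T2). This set is open in $Z_J$ and consists of singular points of $C$. Its points are therefore isolated in $Z_J$. They lie in $\Sigma_I$ and have $e_p=0$.

Together with \eqref{eq:cycles} and Lemma \ref{lem:allornone}, this gives
\[
c(I,J)-w(I,J)\le b_0(\widetilde Z)+\sum_p\kappa_I(p),
\]
where $p$ runs over the singular points of $C$ in $Z_J$, and $\kappa_I(p)$ is as follows.
\begin{itemize}
\item At a crossing it is $0$ if $I\supset T(p)$, and $1$ otherwise.
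\item At a node with non-real branches it is $1$ if $I\supset T(p)$, and $0$ otherwise.
\item At any other point it is $|e_p-1|$.
\end{itemize}
The average of $\kappa_I(p)$ over $I\subset J$ is at most $\frac34\delta_p$. For nodes this holds because $\#T(p)$ is $1$ or $2$. For cusps $e_p=1$. For $\delta_p\ge2$ it follows from Lemma \ref{lem:curve}(1), since $|e_p-1|\le\max(1,r_p-1)$. This proves the first inequality, and the second is \eqref{eq:harnack}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
The case $k=2$ follows from Theorem \ref{thm:plane}, proved independently below. So we may assume $\nu\ge2$. Proposition \ref{prop:count} and Lemmas \ref{lem:regular}, \ref{lem:typical} and \ref{lem:blocked} give
\[
b_0(\cP)\le(2d)^k\binom sk+\sum_{J\text{ typical}}\ \sum_{I\subset J}\bigl(c(I,J)-w(I,J)\bigr)+O(s^{k-1-\eta}).
\]
Apply Proposition \ref{prop:curve}. If $v=1$, then $v-1-\Delta/4\le0$. If $v\ge2$, Lemma \ref{lem:curve}(2) gives $v-1-\Delta/4\le(1-\nu/8)v-1$. This is negative when $\nu\ge8$, and less than $(1-\nu/8)d^{k-1}$ otherwise.
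\end{proof}

For $\nu\ge8$, the average in Proposition \ref{prop:curve} is thus at most $h-\frac14$ unless $V_J$ is smooth and $b_0(Z_J)=h$. This proves one implication in Remark \ref{rem:open}. The other follows from the next lemma, since a smooth curve with $h$ components in $\R^k$ must have $d^{k-1}$ real points at infinity.

\subsection{Lower bounds}

\begin{lemma}\label{lem:family}
Suppose that real polynomials $F_0,\dots,F_{k-2}$ of degree $d$ define a smooth complete intersection curve $C\subset\PP^k_\C$ with $d^{k-1}$ distinct real points at infinity. Put $Z=C\cap\R^k$. Then
\[
b_0(s,d,k)\ge(2d)^k\binom sk+2^{k-1}b_0(Z)\binom s{k-1}-O(s^{k-2}).
\]
\end{lemma}

\begin{proof}
Let $F_{k-1}$ define $d$ general parallel hyperplanes far from the origin. It vanishes at $d^k$ distinct points of $Z$, all on unbounded components. Put
\[
P_j=\sum_{i=0}^{k-1}(\eps j)^iF_i,
\]
with $\eps>0$ small. Any $k$ of the $P_j$ span the same space as the $F_i$. For a set $J$, reduce $t^{k-1}$ modulo $\prod_{j\in J}(t-\eps j)$. This shows that $V_J$ is defined by polynomials $F_i+c_iF_{k-1}$, $i\le k-2$, with $c_i\to0$ as $\eps\to0$. So for small $\eps$ each $Z_J$ is homeomorphic to $Z$, each $Z_K$ has $d^k$ points, and
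\begin{equation}\label{eq:uncut}
\text{no compact component of $Z_J$ meets a $Z_l$ with $l\notin J$.}
\end{equation}
A small general perturbation keeps these properties and makes $\cP$ transversal.

By \eqref{eq:uncut}, no nonzero differential leaves the term $E_1^{n-1,0}$ of \eqref{eq:MV}. The other terms of total degree $n-1$ involve only sets $H$ with $\#H\le k-2$. Over all $I$ they have total dimension $O(s^{k-2})$. So \eqref{eq:generic} is an equality up to $O(s^{k-2})$.
\end{proof}

The curves we need come from Harnack's method of small perturbations \cite{Harnack}, as used for quadrics in \cite{DIK}. We claim no novelty for this auxiliary step, and give the details for completeness.

A \emph{base} of a smooth real curve is a real form whose zeros on the curve are simple, real and on one oval. Bases are \emph{separated} if their zeros lie in disjoint open arcs of one oval, in the cyclic order listed. If $A$ is a base and $\ell$ is a general linear form, then $A^{[r]}=\prod_{i=1}^r(A-i\eps\ell^{\deg A})$ is, for small $\eps$, a base with zeros in the same arc.

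Fix a surface $S$ defined by $k-2$ real forms, and write $C_X=S\cap\{X=0\}$. Suppose that M-curves $C_X$ and $C_Y$, of genera $g_X$ and $g_Y$, meet transversally in $q$ points. Suppose that all these lie in a rectangle $R$ in the smooth real part of $S$, which each curve crosses as a single graph from left to right. Let $G$ be a form of degree $\deg XY$ with no zero on $R$. Then $XY/G$ has constant sign between the two graphs. For small $\eps$ of this sign, $N=XY-\eps G$ defines a smooth curve $C_N$, the \emph{smoothing}. It has the following ovals:
\begin{itemize}
\item $g_X+g_Y$ ovals near those that miss $R$;
\item $q-1$ ovals between consecutive intersection points;
\item one long oval, which follows the two remaining ovals outside $R$ and joins their left ends and their right ends.
\end{itemize}
Its genus is $g_X+g_Y+q-1$, so it is an M-curve. The zeros of $X$ on $C_N$ are those of $G$ on $C_X$, and likewise for $Y$.

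\begin{lemma}\label{lem:harnackstep}
Let $C_X$ be an M-curve, with $\deg X=m$. Suppose it has separated bases $A,\Lambda,B,\Lambda'$, where $\deg A$ divides $m$ and $\deg B$ divides $2m$. Either of $\Lambda,\Lambda'$ may be absent, and is then omitted from the conclusions.
\begin{enumerate}
\item For each $r\ge1$ there is an M-curve $C_N$ with $\deg N=rm$ and with separated bases $\Lambda,X,\Lambda'$.
\item For $r=2,3$ there is such a curve with separated bases $\Lambda,X,B'$ instead, where $\deg B'=(r-1)m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $O$ be the oval containing the bases. Let $G_r$ be a base of degree $rm$, of the form $A^{[\cdot]}$ for odd $r$ and $B^{[\cdot]}$ for even $r$. Put
\[
N_1=X-\eps_1G_1,\qquad N_{r+1}=XN_r-\eps_{r+1}G_{r+1},\qquad C_r=C_{N_r}.
\]
Before choosing $\eps_r$, choose a thin rectangle $R_r$ around the arc of $G_r$ on $O$. We take it to miss the zeros of $G_{r+1},\Lambda,\Lambda'$ and, if $r\ge2$, the curve $C_{r-1}$.

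We claim that $C_r$ is an M-curve with separated bases $\Lambda,X,\Lambda'$, and that an arc of the oval containing them closely follows $O\setminus R_{r-1}$. For $r=1$ this is clear, with $R_0=\emptyset$. Assume it for $r$. Then $C_r$ crosses $R_r$ as a single graph and meets $C_X$ exactly at the zeros of $G_r$. So $C_{r+1}$ is a smoothing. Leaving $R_r$ from the end next to $\Lambda$, we meet the zeros of $\Lambda,G_{r+1},\Lambda'$ in this order along $O$, and those of $\Lambda,\Lambda'$ in this order along $C_r$. The cyclic order on the new long oval is therefore $\Lambda,X,\Lambda',\Lambda',\Lambda$. This proves the claim.

(2) Ignore $\Lambda'$. For small $\eps_1$, the form $G_2$ is also a base of $C_1$. So the cyclic order on the long oval of $C_2$ is $\Lambda,X,N_1,\Lambda$, and we take $B'=N_1$. For $r=3$ use $G_3=N_1^{[3]}$ instead. It has no zero on $R_2$, and it is a base of both $C_X$ and $C_2$. Leaving $R_2$ from the end next to $\Lambda$, on each of these curves we meet first the zeros of $\Lambda$ and then those of $G_3$. So the cyclic order on $C_3$ is $\Lambda,X,N_2,\Lambda$, and we take $B'=N_2$.
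\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Start with a line, defined by $k-1$ linear equations. It has any number of separated linear bases.

If $k\le4$, take four bases and apply Lemma \ref{lem:harnackstep}(1), with $m=1$ and $r=d$, to each equation in turn. Each step reduces the number of separated linear bases by one, so at least one remains.

If $d=r_1\cdots r_t$ with $r_i\in\{2,3\}$, take three bases. Use Lemma \ref{lem:harnackstep}(2) to multiply the degree of each equation by $r_1$, then that of each equation by $r_2$, and so on. A step applied to an equation of degree $m$ keeps the linear base $\Lambda$ and produces bases of degrees $m$ and $m$, or $m$ and $2m$. These satisfy the divisibility conditions for the next step.

In both cases we obtain an M-curve of multidegree $(d,\dots,d)$ with a linear base. Sending this hyperplane to infinity gives $b_0(Z)=g+d^{k-1}=h$, and Lemma \ref{lem:family} applies.

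For arbitrary $d$ and $k$, let $f(x,y)=0$ be such a curve in the plane, with $f$ monic of degree $d$ in $x$. It has $\binom{d-1}2$ compact ovals. Choose $\rho$ so that they lie in $|y|<\rho$, and so that for complex $|y|\ge\rho$ the roots of $f(\cdot,y)$ are simple, and real when $y$ is real. Consider the curve
\[
f(X_i,X_k-3i\rho)=0\qquad(1\le i\le k-1).
\]
It has $d^{k-1}$ distinct real points at infinity. It is smooth, since at any affine point at most one equation has vanishing derivative in its own variable $X_i$. Each compact oval of each of the $k-1$ plane curves lifts to $d^{k-2}$ ovals, and there are also unbounded components. Hence
\[
b_0(Z)\ge1+(k-1)d^{k-2}\binom{d-1}2\ge(1-2/d)h,
\]
and Lemma \ref{lem:family} applies again.
\end{proof}

\subsection{The plane}
For a real algebraic set $Z\subsetneq\R^2$ let $z(Z)$ be the dimension of its space of $1$-cycles, and put $\Phi(Z)=z(Z)+b_0(Z)$.

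\begin{lemma}\label{lem:plane}
If $Z$ is the zero set of a square-free polynomial of degree $m\ge1$, then $\Phi(Z)\le m^2-m+2$.
\end{lemma}

\begin{proof}
Suppose first that the polynomial is irreducible over $\C$. We have $b_0(Z)\le b_0(\widetilde Z)+\#\{p\mid e_p=0\}$. So \eqref{eq:harnack} and \eqref{eq:cycles} give
\[
\Phi(Z)\le2h(m,2)-2\Delta+\sum_p|e_p-1|\le2h(m,2)=m^2-m+2 .
\]
If it is irreducible over $\R$ but not over $\C$, then $Z$ has at most $m^2/4$ points.

Otherwise write $Z=Z'\cup Z''$, using coprime factors of positive degrees $m'$ and $m''$. Let $q\le m'm''$ be the number of common points. Then $z(Z)\le z(Z')+z(Z'')+q$, and $b_0(Z)\le b_0(Z')+b_0(Z'')-\min(q,1)$. So $\Phi(Z)\le\Phi(Z')+\Phi(Z'')+m'm''-1$. The required bound exceeds the sum of the bounds for $m'$ and $m''$ by $2m'm''-2$, and we conclude by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
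Suppose first that the $P_j$ are non-constant, square-free and pairwise coprime. Let $p$ run over the points lying on $m_p\ge2$ of the sets $Z_j$, and let $\mu_{j,p}$ be the multiplicity of $P_j$ at $p$. Each such $p$ is a cell.

A $1$-cycle on $\bigcup Z_j$ is a sum of chains on the $Z_j$, an even number of which have boundary at each $p$. Taking boundaries of sums of open cells, we get
\[
b_0(U_\emptyset)\le1+z\Bigl(\bigcup Z_j\Bigr)\le1+\sum_jz(Z_j)+\sum_p(m_p-1).
\]
Removing $p$ from a set $Z_j$ containing it adds at most $2\mu_{j,p}-1$ components. Altogether,
\[
b_0(\cP)\le1+\sum_j\Phi(Z_j)+2\sum_p\sum_j\mu_{j,p}
\le1+\sum_j\Phi(Z_j)+4\sum_p\sum_{i<j}\mu_{i,p}\mu_{j,p}.
\]
Lemma \ref{lem:plane} and B\'ezout's theorem give the upper bound in this case.

In general, put $D=\sum d_j$, and let $\psi(0)=0$ and $\psi(m)=m^2+m-2$ for $m\ge1$. The claimed bound is $1+2D^2-\sum\psi(d_j)$. For $s=1$ pass to the square-free part. For $s\ge2$ and $I\ne\emptyset$, let $Q_I$ be the product of the distinct real irreducible factors that divide exactly the $P_j$ with $j\in I$. The cells of the family $(Q_I)$ refine those of $\cP$. Put $m_j=\deg Q_{\{j\}}$ and $M=\sum_I\deg Q_I$. By the first case,
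\[
b_0(\cP)\le1+2M^2-\sum_j\psi(m_j).
\]
Every shared factor occurs in at least two $P_j$, so $\sum(d_j-m_j)\le2(D-M)$. Also $d_j+m_j+1\le D+M$. Hence
\[
\sum_j\bigl(\psi(d_j)-\psi(m_j)\bigr)\le\sum_j(d_j-m_j)(d_j+m_j+1)\le2D^2-2M^2,
\]
which proves the upper bound.

For equality, take plane M-curves of degrees $d_j$ having the line at infinity as a base. Rotate them generally, and shrink each towards its own general point. Outside a small disc containing its compact ovals, the $j$-th curve is then close to $d_j$ concurrent lines. The family is transversal and satisfies \eqref{eq:uncut}, and $Z_i\cap Z_j$ has $d_id_j$ points. Since $H^1_c(\R^2)=0$, the argument of Lemma \ref{lem:family} shows that \eqref{eq:generic} is an equality. Its right-hand side is $1+2\sum_jh(d_j,2)+4\sum_{i<j}d_id_j$.
\end{proof}

\end{document}
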